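\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tw}{t}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sqrtp}{{\sqrt{\smash[b]p}}}
\newcommand{\Np}{\mathbb{N}[\sqrtp]}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ul}{\underline}
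\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfX}{\mathsf X}

\begin{document}

\title{Representations of Suzuki--Ree groups are algebraic over \texorpdfstring{$\F_{\sqrtp}$}{F-sqrt-p}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Medts and Naert realized the Suzuki--Ree groups and the mixed groups of Tits as groups of rational points of algebraic groups over twisted and mixed fields. We show that over an infinite field this realization is unique: the abstract group determines the twisted field and the adjoint twisted group, and homomorphisms with dense image between such groups come from homomorphisms of twisted fields.

More generally, every finite-dimensional representation of the elementary subgroup becomes algebraic after an explicit twisted base change. The base change can always be chosen finite-dimensional, as in the conjecture of Borel and Tits, except in type $\sfB_n$ over certain fields of infinite degree of imperfection. We determine these exceptions exactly. The results hold for all isotropic forms, including those of rank one.
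\end{abstract}

\maketitle

\section{Introduction}

Knowing that an abstract group consists of the rational points of an algebraic group is most valuable when the algebraic group can be recovered from it and accounts for its homomorphisms. For the Suzuki groups, the Ree groups and the mixed groups of Tits, this question lies where three lines of work meet.

\begin{itemize}
\item In 1973, Borel and Tits \cite{BT} considered abstract homomorphisms from an isotropic simple algebraic group over an infinite field. If the image is dense in a simple group, then such a homomorphism is essentially a field embedding followed by an isogeny. For non-reductive targets, they conjectured that the field embedding has to be replaced by a homomorphism to a finite-dimensional algebra \cite[8.19]{BT}.
\item In positive characteristic, Seitz \cite{Se} obtained such a description for Chevalley groups over infinite perfect fields. Boyarchenko and Rapinchuk \cite{BR}, building on \cite{Ra}, allowed imperfect fields for Chevalley groups of rank at least two. Their hypotheses exclude the types $\sfB_n$, $\sfC_n$, $\sfF_4$ in characteristic~$2$ and the type $\sfG_2$ in characteristics $2$ and~$3$. Some unitary groups are treated in \cite{RR}.
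\item The Suzuki--Ree groups and the mixed groups live in these excluded types and characteristics, and they are not given as groups of points of simple algebraic groups. De Medts and Naert \cite[Theorems 5.5 and 5.6]{DMN}, see also \cite{Na}, showed that they are the groups of points of \emph{twisted} algebraic groups, defined over rings with a square root of the Frobenius. Smolensky \cite{Sm} has studied the corresponding groups over rings.
\end{itemize}

The theorems of \cite{DMN} are existence statements. We strengthen them by showing that the twisted algebraic group is forced by the abstract group and governs all of its linear representations. Let $k$ be an infinite twisted or mixed field of characteristic~$p$, and let $G$ be the simply connected cover of one of the groups of \cite{DMN}, or any isotropic form of it. Let $G(k)^+$ be its elementary subgroup, and let $K$ be algebraically closed of characteristic~$p$. We prove three theorems.

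Theorem~\ref{thm:main} says that \emph{every} representation $G(k)^+\to\GL_N(K)$ extends to an algebraic representation of $G(A)$, where $A$ is a twisted ring of the form $k\otimes_{k^q}\tw(K)^r$. Here $q$ is a power of $p$, and $\tw(K)$ is $K$ viewed as a twisted ring. Nothing is assumed about the rank of $G$ or the imperfection of~$k$.

Theorem~\ref{thm:finite} decides when $A$ can always be replaced by a finite-dimensional algebra, and so settles the twisted analogue of the Borel--Tits conjecture for algebraically closed target fields. It holds for all Ree groups and all mixed groups of type $\sfF_4$ or $\sfG_2$. For the Suzuki groups it holds if and only if $[k:k^2]<\infty$.

Theorem~\ref{thm:rigid} says that a homomorphism between adjoint groups of this kind, under which the elementary subgroup has dense image, is uniquely a homomorphism of twisted rings followed by an isomorphism of twisted groups. This is the counterpart of the main theorem of \cite{BT}. No isogenies appear in the statement, because the twisted base absorbs them.

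\medskip

The proof has two halves. We first show that a representation is polynomial on two opposite unipotent radicals, using a grading of these groups by $\Np$. The closure of its graph is then a central extension of an algebraic group, and we show that this extension is trivial. The use of a torus to linearize unipotent groups goes back to \cite{BT}. The reduction to a central extension, to be removed by a density argument, is in the spirit of Steinberg's presentations \cite{St2} as used in \cite{Ra}. We have no presentation at our disposal, and use centralizers of regular elements instead.

We do not treat finite fields or anisotropic groups.

\section{Twisted rings and twisted schemes}\label{se:rings}

We first recall the language of \cite{DMN}. Throughout, $p$ is a prime, $\fr$ is the Frobenius, and $K$ is an algebraically closed field of characteristic~$p$.

\begin{definition}
\begin{enumerate}[(i)]
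\item A \emph{twisted ring} is a commutative $\F_p$-algebra with an endomorphism, always denoted by $\sigma$, such that $\sigma^2=\fr$. Homomorphisms, subrings and ideals are called \emph{twisted} if they are compatible with~$\sigma$.
\item A \emph{mixed ring} $(R_1,R_2)$ is a twisted ring $R_1\times R_2$ in which $\sigma$ interchanges $(1,0)$ and $(0,1)$. It is a \emph{mixed field} if $R_1$ and $R_2$ are fields. We may then assume that $R_2^p\subseteq R_1\subseteq R_2$ and $\sigma(x,y)=(y^p,x)$.
\item A \emph{base field} is an infinite twisted ring which is a field or a mixed field. Its one or two field factors are its \emph{components}.
\end{enumerate}
\end{definition}

From now on $k$ is a base field. For $m=a+b\sqrtp\in\Np$ we write $t^m=t^a\sigma(t)^b$. We order $\Np$ as a subset of $\mathbb R$; its smallest non-zero element is~$1$.

A \emph{twisted $k$-scheme} $X$ is a functor on twisted $k$-algebras represented by a finitely generated twisted $k$-algebra $k[X]$. We write $\ul X$ for the ordinary $k$-scheme $\operatorname{Spec}k[X]$; it has one \emph{fibre} for each component of~$k$. The endomorphism $\sigma$ of $k[X]$ amounts to a $k$-morphism $\pi\colon\ul X\to\ul X^\sigma$ such that $\pi^\sigma\circ\pi$ is the relative Frobenius, and
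\[ X(R)=\{x\in\ul X(R)\mid \pi(x)=\sigma(x)\}. \]
A finitely generated $k$-module $V$ defines a twisted scheme $R\mapsto V\otimes_kR$, again denoted by $V$. For $V=k^n$ we get $\A^n$, and $k[\A^n]$ has the basis $t^m=t_1^{m_1}\dotsm t_n^{m_n}$, $m_i\in\Np$. We let $\Gm$ be the twisted group $R\mapsto R^\times$. Its underlying group is a torus of rank two, with character group $\mathbb Z[\sqrtp]$.

Let $\tw(K)$ be the mixed field $(K,K)$ with $\sigma(x,y)=(y^p,x)$. Ordinary ring homomorphisms $\phi\colon R\to K$ correspond bijectively to twisted homomorphisms $(\phi\sigma,\phi)\colon R\to\tw(K)$. In particular, each $\phi\colon k\to K$ makes $\tw(K)$ into a $k$-algebra, and then $X(\tw(K))=\ul X_\phi(K)$, where the subscript denotes base change.

A twisted $\tw(K)$-algebra $A$ is \emph{finite} if it has finite dimension over the diagonal copy of~$K$. Its quotient by the nilradical is then of the form $\tw(K)^r$. The map $\sigma\colon A\to A$ is polynomial, being linear on one factor and $p$-linear on the other. Given a twisted homomorphism $k\to A$, the set $X(A)$ is therefore closed in the Weil restriction of $\ul X_A$ to $K$, and we regard it as a reduced $K$-variety. The functor $X\mapsto X(A)$ preserves products, open immersions and closed immersions.

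\smallskip

The map $\phi\mapsto\phi\sigma$ permutes the ring homomorphisms $k\to K$, since its square is $\phi\mapsto\fr\circ\phi$. All its orbits are infinite, because $\phi(k)$ is infinite. We call $\phi_1,\dots,\phi_r$ \emph{independent} if they lie in distinct orbits. Every finite set of homomorphisms is contained in $\{\phi_j\sigma^m\mid m\geq0\}$ for suitable independent $\phi_1,\dots,\phi_r$.

\begin{definition}\label{def:thick}
Let $\phi_1,\dots,\phi_r\colon k\to K$ be independent, $r\ge 0$, and let $\iota\colon k\to A_0:=\tw(K)^r$ be the corresponding twisted homomorphism. Let $q$ be a power of~$p$, and map the subring $k^q$ of $q$-th powers to $A_0$ by $t^q\mapsto\iota(t)$. We call
\[ A=k\otimes_{k^q}A_0 \]
a \emph{thickening} of $k$. A \emph{layer} is a twisted subring $\ell$ with $k^q\subseteq\ell\subseteq k$ which is finite over $k^q$. Layers are base fields, and $A$ is the directed union of the finite $\tw(K)$-algebras $A_\ell=\ell\otimes_{k^q}A_0$.
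\end{definition}

\begin{lemma}\label{le:dense}
The set $\iota(k)$ is Zariski dense in $A_0$, and the image of each layer $\ell$ is Zariski dense in $A_\ell$.
\end{lemma}
\begin{proof}
A proper closed subgroup of $A_0=K^{2r}$ is annihilated by a non-zero additive polynomial. If it contained $\iota(k)$, then the distinct homomorphisms $\phi_j\sigma^m$ would be linearly dependent, against Dedekind's lemma. For the second claim, tensor a linear surjection $(k^q)^{\oplus n}\to\ell$ with~$A_0$.
\end{proof}

The endomorphism $\sigma$ of a twisted field does not extend to a square root of $\fr$ on its separable closure. Mixed fields provide a substitute. A \emph{Galois cover} of $k$ is a mixed field $k'\supseteq k$, with a finite group $\Pi$ of twisted automorphisms for which $k'/k$ is a Galois extension of rings. Galois descent then applies to modules and to twisted schemes, and $H^1(\Pi,M)=0$ for every $k'$-module $M$ with a semilinear action.

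\begin{lemma}\label{le:covers}
\begin{enumerate}[\rm (i)]
\item There is a directed system of Galois covers of $k$ whose union is a mixed field $k_s$ with separably closed components.
\item Let $k\to A$ be a thickening or a twisted homomorphism to a finite $\tw(K)$-algebra. Then it extends to every Galois cover $k'$, and hence $k'\otimes_kA\cong\prod_\Pi A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $k=(k_1,k_2)$, take $(L,Lk_2)$ with $L/k_1$ finite Galois. If $k$ is a field, extend $\sigma$ to an automorphism $\tau$ of $\overline k$ and put $\theta=\tau^2\fr^{-1}\in\Aut(\overline k/k)$. Every finite Galois extension $L/k$ lies in one that is mapped into itself by $\tau$, namely $L\cdot\tau(L)$. When $\tau(L)\subseteq L$, let $k'=L\times L$ with $\sigma(x,y)=(\theta^{-1}\tau y,\tau x)$, and embed $k$ diagonally. The maps
\[ (x,y)\mapsto(\gamma x,\tau\gamma\tau^{-1}y),\quad\gamma\in\Aut(\overline k/k),\qquad\text{and}\qquad(x,y)\mapsto(y,\theta x) \]
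commute with $\sigma$. They generate a group of order $2[L:k]$ which permutes the $k$-homomorphisms $k'\to\overline k$ simply transitively.

(ii) Modulo the nilradical we only have to extend ordinary homomorphisms $k\to K$. The extension lifts uniquely to $A$ because $k'/k$ is \'etale, and the same uniqueness shows that the lift commutes with~$\sigma$.
\end{proof}

\begin{lemma}\label{le:points}
Let $X$ be a twisted $k_s$-scheme with smooth connected fibres. Then $X(k_s)$ is Zariski dense in both fibres.
\end{lemma}
\begin{proof}
Write $k_s=(k_1,k_2)$ and $k_s[X]=(C_1,C_2)$ with $C_2^p\subseteq C_1\subseteq C_2$. Let $F_i$ be the fraction field of $C_i$, and let $n$ be the common dimension of the fibres. Choose a $p$-basis $y_1,\dots,y_a\in C_2$ of $F_2$ over $k_2F_1$ and a $p$-basis $x_1,\dots,x_b\in C_1$ of $F_1$ over $k_1F_2^p$. Since $F_1$ and $k_2$ are linearly disjoint over $k_1$, we have $[k_2F_1:k_2F_2^p]=p^b$. As $[F_2:k_2F_2^p]=p^n$, this gives $a+b=n$. Moreover
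\[ F_2=k_2F_2^p(x,y),\qquad F_1=k_1F_1^p(x,y^p). \]
Thus $(x,y)$ and $(x,y^p)$ are separating transcendence bases. For $(\xi,\eta)\in k_1^{\oplus b}\times k_2^{\oplus a}$ outside a hypersurface, each geometric point of $C_2$ above $(\xi,\eta)$ is therefore $k_2$-rational, and its restriction to $C_1$, which lies above $(\xi,\eta^p)$, is $k_1$-rational. These are points of $X(k_s)$, and they are dense.
\end{proof}

\section{Special groups and their parabolic subgroups}\label{se:groups}

\begin{definition}
A twisted linear algebraic group $G$ over $k$ is \emph{special} if the fibres of $\ul G$ are connected, semisimple and absolutely almost simple, and the isogeny $\pi$ is non-central on each fibre. A \emph{subgroup} of $G$ is a closed subgroup defined by a twisted ideal. Terms such as simply connected, adjoint, parabolic, Levi subgroup and maximal torus refer to the fibres. We call $G$ \emph{isotropic} if it has a proper parabolic subgroup. The \emph{elementary subgroup} $G(k)^+$ is generated by the $k$-points of the unipotent radicals of the parabolic subgroups.
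\end{definition}

A smooth closed subgroup $H$ of $\ul G$ defines a subgroup of $G$ when $\pi(H)=H^\sigma$. This can be checked on geometric points, where $\pi$ is bijective. Thus unipotent radicals of parabolic subgroups, smooth intersections of subgroups, and connected centralizers of regular semisimple elements of $G(k)$ are subgroups of~$G$. Isogenies lift uniquely to simply connected covers and descend to adjoint quotients, so these are again special, and their elementary subgroups map onto each other.

\begin{example}
The groups of \cite[Theorems 5.5 and 5.6]{DMN} are adjoint and special. They are isotropic, since $\pi$ respects the standard Borel subgroups. Their groups of $k$-points are the Suzuki--Ree groups ${}^2\sfX_n(k,\sigma)$ when $k$ is a field, and the mixed groups $\sfX_n(k_1,k_2)$ when $k=(k_1,k_2)$. In the latter case the fibre over $k_2$ has type $\sfX_n$ and the fibre over $k_1$ has the dual type.
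\end{example}

Until the end of section~\ref{se:reps}, $G$ is special and simply connected, with adjoint quotient $G_\ad$, and $P$ is a proper parabolic subgroup with unipotent radical $U=U^+$.

By Lemma~\ref{le:points}, $P(k_s)$ contains a regular semisimple element. Hence over a suitable Galois cover $k'$, the group $P$ contains a maximal torus $T$ with split fibres. Let $\Phi$ be the disjoint union of the root systems of the two fibres. By the theory of isogenies (see \cite[\S3]{BT}, \cite[9.6]{Sp}), the fibres have dual types $\sfB_n$, $\sfC_n$ ($n\geq2$) or $\sfF_4$ with $p=2$, or $\sfG_2$ with $p=3$. Moreover there is an involution $\alpha\mapsto\overline\alpha$ of $\Phi$, interchanging the fibres and the root lengths, such that
\[ \sigma(\alpha)=\overline\alpha,\qquad\sigma(\overline\alpha)=p\alpha\qquad\text{for $\alpha$ short}. \]
Choose a system of simple roots $\Delta=\overline\Delta$ for which $P$ is standard, and let $\Delta_s$ be the set of its short roots. Each $I=\overline I\subseteq\Delta$ defines opposite parabolic subgroups $Z_IU_I^\pm$, where $Z_\emptyset=T$. For a $k'$-algebra $R=(R_1,R_2)$, let $R_\alpha$ be the factor belonging to the fibre of~$\alpha$.

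Let $\alpha$ be short. Then $\pi$ maps the $\SL_2$ of $\overline\alpha$ isomorphically onto the base change of the $\SL_2$ of~$\alpha$. Hence each $R_\alpha$-point of the latter extends uniquely to a twisted point of the pair, and we get a homomorphism $\SL_2(R_\alpha)\to G(R)$. We write $x_{\pm\alpha}$ and $h_\alpha$ for its usual one-parameter subgroups. The two components of $h_\alpha(c)$ are $\alpha^\vee(c)$ and $\overline\alpha^\vee(\sigma c)$, and
\begin{equation}\label{eq:sl2}
x_\alpha(s)\,x_{-\alpha}(t)=x_{-\alpha}\Bigl(\frac t{1+st}\Bigr)\,h_\alpha(1+st)\,x_\alpha\Bigl(\frac s{1+st}\Bigr)
\end{equation}
whenever $1+st$ is a unit. The following facts are read off from the underlying schemes.
\begin{enumerate}[(a)]
\item As a twisted scheme, $U_I^\pm$ is the product, in any order, of the groups $x_\alpha$ for its short roots. If $I\neq\Delta$, then it has short roots in both fibres.
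\item The product map $U_I^-\times Z_I\times U_I^+\to G$ is an open immersion. For $I=\emptyset$ we call its image the \emph{big cell}.
\item The torus $T$ is the direct product of the $h_\alpha$, $\alpha\in\Delta_s$, and the roots in $\Delta_s$ give an isomorphism $T_\ad(R)\cong\prod_{\alpha\in\Delta_s}R_\alpha^\times$. For $t\in T_\ad(R)$ we have $t\,x_\alpha(s)\,t^{-1}=x_\alpha(\alpha(t)s)$.
\end{enumerate}

Let $\lambda_I\colon\Gm\to T$ be the homomorphism under which a simple root pulls back to $0$ if it lies in $I$, to $2$ if it is short and not in $I$, and to $2\sqrtp$ if it is long and not in~$I$. It exists because the fundamental groups have order at most~$2$, and it is twisted by the formulas for $\sigma$ above. Each root $\alpha$ of $U_I^+$ pulls back to a non-zero $e(\alpha)\in\Np$. By the conjugacy of Borel pairs in the geometric fibres of $Z_I$, the homomorphism $\lambda_I$ depends only on the parabolic subgroup and its Levi subgroup. So we have $\lambda=\lambda_{P,Z}$ for each Levi subgroup $Z$ of $P$, and for the opposite parabolic subgroup $P^-=ZU^-$ we have $\lambda_{P^-,Z}=\lambda^{-1}$. Conjugation by $\lambda$ grades the coordinate ring of $U$ by $\Np$.

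\begin{proposition}\label{pr:graded}
The group $P$ has a Levi subgroup $Z$ over $k$, unique up to conjugacy by $U(k)$, and $\lambda=\lambda_{P,Z}$ is defined over~$k$. There is a finitely generated graded $k$-module $V=\bigoplus_{0\ne e\in\Np}V_e$ and an identification of twisted schemes $U=V$, with $1$ corresponding to $0$, such that:
\begin{enumerate}[\rm (i)]
\item $\lambda(t)v\lambda(t)^{-1}=\sum_et^ev_e$;
\item $U_{\geq e}:=\bigoplus_{d\geq e}V_d$ is a normal subgroup, and $v\mapsto v_e$ is a homomorphism $U_{\geq e}\to V_e$ which is invariant under conjugation by $U$;
\item the restrictions to $U_{\geq e}$ of the functions of degree $e$ on $U$ are precisely the linear forms in~$v_e$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first work over $k'$, with $Z=Z_I$. Fact (a) identifies $U$ with $V'=\bigoplus V'_e$, where $V'_e$ is the sum of the $k'_\alpha$ over the short roots with $e(\alpha)=e$, and (i) holds. A monomial $\prod s_\alpha^{m_\alpha}$ in the coordinates has degree $\sum m_\alpha e(\alpha)$, and non-zero exponents are at least~$1$. So a function of degree $e$ is a linear form in $v_e$ plus a function of the $v_d$, $d<e$, without constant term. This gives (iii). The same reasoning on $U\times U$ gives
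\[ (uv)_e=u_e+v_e+c_e(u,v), \]
where $c_e$ involves only components of degree less than $e$ and $c_e(u,0)=c_e(0,v)=0$. This gives (ii).

The group $U_{\geq e}$ is the zero locus of the homogeneous functions of degree strictly between $0$ and~$e$. With (iii), this shows that the filtration and the module structures on its quotients depend only on~$\lambda$. By (ii), they do not change when $\lambda$ is conjugated by $U(k')$. Now any two Levi subgroups over $k'$ are conjugate under a unique $u\in\ul U(k')$ \cite[20.5]{Bo}, and uniqueness forces $\pi(u)=\sigma(u)$. It follows that $\Pi$ preserves the filtration of $U(k')$ and acts semilinearly on the quotients~$V'_e$. Hence $H^1(\Pi,U(k'))$ is trivial, so some Levi subgroup is $\Pi$-stable. It descends to $k$, together with its $\lambda$, and the conjugacy statement follows as above.

After conjugating $T$, we may assume that this Levi subgroup is $Z_I$. Put $V_e=(V'_e)^\Pi$. By (iii) and descent, restriction is a surjection from the degree $e$ part of $k[U]$ to the dual of~$V_e$. Linear sections of these surjections define a $\Gm$-equivariant morphism $U\to V$. Over $k'$ it is unitriangular, so it is an isomorphism, and it has the required properties.
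\end{proof}

We fix $Z$ and $P^-=ZU^-$, and we assume that $T\subseteq Z$. Using Lemma~\ref{le:covers}(ii), we regard thickenings, and finite $\tw(K)$-algebras under $k$, as $k'$-algebras.

\begin{lemma}\label{le:gen}
Let $k\to A$ be a twisted homomorphism to a finite $\tw(K)$-algebra. Then $G(A)$ is connected. It is generated by the $x_{\pm\alpha}(A_\alpha)$ with $\alpha\in\Delta_s$, and also by $U^+(A)$ and $U^-(A)$. If $k$ has dense image in $A$, then $\langle U^+(k),U^-(k)\rangle$ has dense image in $G(A)$.
\end{lemma}
\begin{proof}
Reduction modulo the nilradical maps $G(A)$ to a product $\prod\ul G_{\phi_j}(K)$. The kernel $M$ is nilpotent and lies in the big cell. The product is generated by the images of the root groups $x_\alpha(A_\alpha)$, and the big cell lies in the group they generate, by \eqref{eq:sl2}. So $G(A)$ is generated by root groups and is connected. Conjugation by the Weyl elements of the groups $\SL_2(A_\alpha)$, $\alpha\in\Delta_s$, shows that the roots in $\pm\Delta_s$ suffice. The group $G(A)$ is perfect because
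\begin{equation}\label{eq:comm}
[h_\alpha(c),x_\alpha(s)]=x_\alpha((c^2-1)s).
\end{equation}
The subgroup $\langle U^\pm(A)\rangle$ is normalized by the dense open set $U^-(A)Z(A)U^+(A)$, so it is normal, and it maps onto $\prod\ul G_{\phi_j}(K)$. The quotient of $G(A)$ by it is perfect and is an image of $M$, so it is trivial. The last claim holds since $V$ has dense image in $V\otimes_kA$, and similarly for $U^-$.
\end{proof}

In particular, by Lemma~\ref{le:dense}, $\langle U^\pm(k)\rangle$ is dense in $\prod_j\ul G_{\phi_j}(K)$ whenever the $\phi_j$ are independent. It is thus dense in each fibre of $\ul G$.

\begin{proposition}\label{pr:minimal}
If $P$ is minimal, then $G(k)^+=\langle U^+(k),U^-(k)\rangle$, and this group contains $\lambda(t^2)$ for all $t\in k^\times$.
\end{proposition}
\begin{proof}
Put $\Gamma=\langle U^\pm(k)\rangle$ and let $Q$ be a minimal parabolic subgroup. By density, $Q$ has a $\Gamma$-conjugate $Q'$ such that $P$ and $Q'$ geometrically contain opposite Borel subgroups. The groups $(P\cap Q')U$ and $(P\cap Q')R_u(Q')$ are parabolic \cite[14.22 and 20.7]{Bo}, so they equal $P$ and $Q'$ by minimality. Comparing roots, we see that $Q'$ is opposite to~$P$. By Proposition~\ref{pr:graded}, it is $U(k)$-conjugate to $P^-$. Thus all minimal parabolic subgroups are $\Gamma$-conjugate to $P^-$. The unipotent radical of any parabolic subgroup lies in that of a minimal one, so $G(k)^+=\Gamma$.

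Taking $Q=P$, we find $n\in\Gamma$ with $nPn^{-1}=P^-$. After multiplying $n$ by an element of $U^-(k)$, we also have $nZn^{-1}=Z$. Then $n\lambda n^{-1}=\lambda^{-1}$, so $\lambda(t^2)=[\lambda(t),n]$. This lies in $\Gamma$, which is normal in $G(k)$.
\end{proof}

\section{Representations on unipotent radicals}\label{se:unip}

In this section $P$ is minimal and $\rho\colon G(k)^+\to\GL_N(K)$ is a homomorphism of abstract groups. Put
\[ \mu(t)=\lambda\bigl(t^2\sigma(t)^2\bigr)^{p^N}\in G(k)^+,\qquad t\in k^\times. \]
The matrices $\rho(\mu(t))$ commute and are $p^N$-th powers, so they are simultaneously diagonalizable. For this section only, we rescale the grading of $V$ so that $\mu(t)$ acts by
\[ t*v:=\sum_et^ev_e. \]
All degrees now have the form $e=a+b\sqrtp$ with $a,b>0$. The formula defines $t*v$ for every $t\in k$. If $t$ is not a unit, then $t\sigma(t)=0$ and hence $t^e=0$.

\begin{lemma}\label{le:translate}
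For each degree $e$ there are a power $q_e$ of $p$ and finitely many $a_j,c_j\in k$ such that $s^{q_e}=\sum_jc_j(s+a_j)^e$ in $k[\A^1]$.
\end{lemma}
\begin{proof}
Write $e=a+b\sqrtp$, $x=s$ and $y=\sigma(s)$, and let $q_e$ be the largest power of $p$ dividing~$a$. We may treat each component $k_i$ separately, taking the $c_j$ in~$k_i$. By Lemma~\ref{le:dense}, the pairs $(z,\sigma z)$ with $z\in k$ project to a dense subset of the plane over~$k_i$. A linear form on $k_i[x,y]$ which vanishes on all $(x+z)^a(y+\sigma z)^b$ therefore vanishes on all coefficients of $(x+X)^a(y+Y)^b$ as a polynomial in $X,Y$. One of these is $\binom a{q_e}x^{q_e}$, and $\binom a{q_e}\ne0$ modulo~$p$.
\end{proof}

\begin{lemma}\label{le:weights}
Let $\delta\colon U(k)\to(K,+)$ be a non-zero homomorphism such that $\delta(t*u)=\chi(t)\delta(u)$ for all $t\in k^\times$ and $u\in U(k)$. Then $\chi(t)=\phi(t^e)$ for some degree $e$ and some ring homomorphism $\phi\colon k\to K$.
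\end{lemma}
\begin{proof}
Let $e$ be the largest degree with $\delta(U_{\geq e}(k))\neq0$. Then $\delta$ is additive on $V_e$, and non-zero on $k_iV_e$ for some component~$k_i$. Let $F$ be the set of $c\in k_i$ for which there is a scalar $\phi(c)$ with $\delta(cv)=\phi(c)\delta(v)$ for all $v\in k_iV_e$. Then $F$ is a subfield and $\phi\colon F\to K$ is a homomorphism. For $t\in k$, the $i$-th component of $t^e$ lies in $F$, and its image is $\chi(t)$ if $t$ is a unit. By Lemma~\ref{le:translate}, the field $k_i^{q_e}$ lies in a finite-dimensional $F$-subspace of~$k_i$. So $k_i$ is algebraic over $F$, and $\phi$ extends to~$k_i$.
\end{proof}

\begin{proposition}\label{pr:poly}
There are $\iota\colon k\to A_0$ and $q$ as in Definition~\ref{def:thick} with the following property. For every $n$ and every morphism $\xi\colon\A^n\to U^\pm$, the matrix $\rho(\xi(t_1^q,\dots,t_n^q))$, $t_i\in k$, is a polynomial function of $(\iota(t_1),\dots,\iota(t_n))\in A_0^n$.
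\end{proposition}
\begin{proof}
The group $U(k)$ has $p$-power exponent, so its image is unipotent. By Kolchin's theorem, the span $J$ of the matrices $\rho(u)-1$, $u\in U(k)$, is a nilpotent algebra. The group $k^\times$ acts diagonalizably on $J$ through conjugation by $\rho\circ\mu$, and its weights are products of weights on $J/J^2$. The map $u\mapsto\rho(u)-1$ is a homomorphism to $J/J^2$ whose image spans, so Lemma~\ref{le:weights} applies to each weight on $J/J^2$. Hence
\begin{equation}\label{eq:orbit}
\rho(t*u)=1+\sum_\chi\chi(t)M_\chi(u)
\end{equation}
for certain matrices $M_\chi(u)$, where each of the finitely many $\chi$ is a non-empty product of functions $\phi(t^e)$. This identity also holds for non-units $t$, both sides being~$1$.

The same applies to $U^-$, with $\lambda^{-1}$ in place of $\lambda$. Choose independent $\phi_1,\dots,\phi_r$ such that all $\phi$ that occur have the form $\phi_j\sigma^m$, $m\geq0$. This defines~$\iota$. Call a function on $k^{\oplus n}$ \emph{good} if it is a polynomial function of the $\iota(t_i)$. By \eqref{eq:orbit}, $t\mapsto\rho(c(t)*u)$ is good for all $c\in k[\A^n]$ and $u\in U(k)$.

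We show by descending induction on $e$ that one $q$ works for all morphisms to $U_{\geq e}$. Suppose that $q'$ works for the next term $U_{>e}$ of the filtration, and let $\xi\colon\A^n\to U_{\geq e}$. Write $\xi(t)_e=\sum_mt^mv_m$ with $v_m\in V_e$. With the notation of Lemma~\ref{le:translate}, put
\[ \xi_1(t)=\prod_{m,j}\bigl((t^m+a_j)*(c_jv_m)\bigr), \]
the product being taken in $U_{\geq e}$ in any order. Then $\rho\circ\xi_1$ is good and $\xi_1(t)_e=\xi(t^{q_e})_e$. Thus $\xi(t^{q_e})=\xi_1(t)\xi_2(t)$ for a morphism $\xi_2$ to $U_{>e}$, and $q_eq'$ works for $U_{\geq e}$. Finally, $q$ may be replaced by any larger power of $p$, so a single $q$ serves both $U^+$ and~$U^-$.
\end{proof}

\section{From unipotent radicals to the whole group}\label{se:glue}

In the next proposition, $P$ need not be minimal.

\begin{proposition}\label{pr:glue}
Let $k\to A$ be a twisted homomorphism with dense image to a finite $\tw(K)$-algebra, and let $\rho\colon\Gamma=\langle U^+(k),U^-(k)\rangle\to\GL_N(K)$ be a homomorphism. If its restrictions to $U^\pm(k)$ are induced by morphisms of algebraic groups on $U^\pm(A)$, then $\rho$ is induced by a morphism of algebraic groups $G(A)\to\GL_N(K)$.
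\end{proposition}
\begin{proof}
We may assume that $A\ne0$. Then $k\to A$ is injective, since a base field has no proper non-zero twisted ideal. Let $\tilde U^\pm\subseteq G(A)\times\GL_N(K)$ be the graphs of the two morphisms, and let $E$ be the closed connected subgroup that they generate. The graph $\tilde\Gamma$ of $\rho$ is dense in $E$. The projection $\pr\colon E\to G(A)$ is surjective by Lemma~\ref{le:gen}, and we must show that it is an isomorphism. Let $C\subseteq E$ be its kernel on $K$-points.

\smallskip\noindent
\emph{Step 1. The group $C$ is central and $E$ is perfect.}
The preimage of $U^-(A)Z(A)U^+(A)$ is open in $E$ and is the product of the varieties $\tilde U^-$, $\pr^{-1}Z(A)$ and $\tilde U^+$. The three factors of an element of $\tilde\Gamma$ in this set lie in~$\tilde\Gamma$. Hence $\tilde\Gamma\cap\pr^{-1}Z(A)$ is dense in $\pr^{-1}Z(A)$. It normalizes $\tilde U^\pm$, and therefore so does $\pr^{-1}Z(A)$. In particular $C$ normalizes $\tilde U^\pm$. As $\pr$ is injective on these groups, $C$ centralizes them.

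Choose $t\in A^\times$ such that all $t^e-1$ are units. For $v\in U_{\geq e}(A)$ we have $[\lambda(t),v]_e=(t^e-1)v_e$. Descending induction on $e$ gives $\tilde U^+\subseteq[E,E]$, and similarly for $\tilde U^-$.

\smallskip\noindent
\emph{Step 2. If $S$ is a maximal torus of $G_\ad$ over $k$, then $S(k)$ is dense in $S(A)$.}
Let $k''$ be a Galois cover which splits $S$, with group $\Pi''$. The ring $k''$ is dense in $k''\otimes_kA$. By fact (c), $S(k'')$ is therefore dense in $S(k''\otimes_kA)=\prod_{\Pi''}S(A)$. The norm $s\mapsto\prod_{\gamma\in\Pi''}\gamma(s)$ is a morphism from this group onto $S(A)$, and it maps $S(k'')$ into $S(k)$.

\smallskip\noindent
\emph{Step 3. Conjugation by any $t\in T_\ad(A)$ lifts to an automorphism of the abstract group $E$ which preserves $\tilde U^\pm$ and fixes $\pr^{-1}T(A)$ pointwise.}
A \emph{word} is a finite sequence $w=(u_1,\dots,u_n)$ of elements of $U^\pm(A)$. Let $[w]\in G(A)$ be its product, and let $\langle w\rangle\in E$ be the product of the lifts of its letters to~$\tilde U^\pm$. The words of a given shape form a variety $W(A)$, in which $W(k)$ is dense. Let $\Omega=U^-Z_\ad U^+\subseteq G_\ad$, where $Z_\ad$ is the image of~$Z$. For $g=u^-zu\in\Omega(A)$ put
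\[ {}^gw=\bigl(u^-,\,{}^zu,\,{}^zu_1,\dots,{}^zu_n,\,{}^zu^{-1},\,(u^-)^{-1}\bigr). \]
Then $[{}^gw]=g[w]g^{-1}$, and $\langle{}^gw\rangle$ is a morphism in $(g,w)$.

Suppose that $w\in W(k)$ and that $[w]$ is regular semisimple, with connected centralizer $S$ in $G_\ad$. We claim that
\begin{equation}\label{eq:fix}
\langle{}^gw\rangle=\langle w\rangle
\end{equation}
for all $g\in S(A)\cap\Omega(A)$. If $g$ is $k$-rational, then both sides equal $([w],\rho([w]))$. The general case follows from Step~2.

Let $T^\reg(A)$ be the dense open set of those $s\in T(A)$ for which all $\alpha(s)-1$ are units, and consider
\[ m\colon U_\emptyset^-(A)U_\emptyset^+(A)\times T^\reg(A)\to G(A),\qquad(h,s)\mapsto hsh^{-1}. \]
The corresponding morphism of underlying schemes is \'etale, so $m$ has finite fibres. Its source and target are smooth and irreducible, and they have the same dimension by fact (b). Hence $m$ is flat. The projection to $W(A)$ from
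\[ W'=\{(w,h,s)\mid[w]=m(h,s)\} \]
is therefore open, so the points with $w\in W(k)$ are dense in~$W'$. At such a point $[w]$ is regular semisimple and $S(A)=hT_\ad(A)h^{-1}$. By continuity, \eqref{eq:fix} holds with $g=hth^{-1}$ on the whole open subset of $W'\times T_\ad(A)$ where $g\in\Omega(A)$.

Taking $h=1$, we get $\langle{}^tw\rangle=\langle w\rangle$ for all $t\in T_\ad(A)$ and all words with $[w]\in T^\reg(A)$. The same then holds whenever $[w]\in T(A)$: append a word $w'$ such that $[w']$ and $[w][w']$ lie in $T^\reg(A)$. In particular $\langle w\rangle=1$ implies $\langle{}^tw\rangle=1$. So $\langle w\rangle\mapsto\langle{}^tw\rangle$ is well defined, and it is the required automorphism.

If $t$ comes from $T(A)$, this automorphism is conjugation by a lift of $t$, because the two agree on $\tilde U^\pm$ by Step~1. It follows that $\pr^{-1}T(A)$ is commutative.

\smallskip\noindent
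\emph{Step 4. Lifting the root groups.}
Let $I=\overline I\subsetneq\Delta$, and let $\nu$ be the restriction of $\lambda_I$ to $K^\times\subseteq A^\times$. For $c\in K^\times$ and $e\neq0$, the element $c^e\in A$ is a positive power of $c$ in each local factor. By fact (b), $U_I^\pm(A)$ is thus the set of elements of $G(A)$ contracted to $1$ by $\nu^{\pm1}$. A positive power of $\nu$ lifts to a cocharacter $\tilde\nu$ of $E$. Let $\tilde U_I^\pm$ be the closed subgroup of $E$ contracted by $\tilde\nu^{\pm1}$. A surjection of connected linear algebraic groups induces surjections on the contracted subgroup and on the centralizer of a cocharacter \cite[Corollary 2.1.9]{CGP}. As $C$ is central, $\tilde U_I^\pm$ maps bijectively onto $U_I^\pm(A)$ and is normalized by $\pr^{-1}Z_I(A)$.

For a short root $\alpha$ of $U_I^\pm$, let $\tilde x_\alpha(s)$ be the lift of $x_\alpha(s)$ to $\tilde U_I^\pm$. These lifts form a closed connected subgroup $\tilde X_\alpha$. By \eqref{eq:comm}, $\tilde x_\alpha((c^2-1)s)$ is the commutator of arbitrary lifts of $h_\alpha(c)$ and $x_\alpha(s)$. So $\tilde x_\alpha$ does not depend on $I$, and the automorphism of Step~3 sends $\tilde x_\alpha(s)$ to $\tilde x_\alpha(\alpha(t)s)$.

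\smallskip\noindent
\emph{Step 5. Lifting the torus.}
Let $\alpha\in\Delta_s$. If $1+st$ is a unit of $A_\alpha$, then by \eqref{eq:sl2} there is a unique lift $d(s,t)$ of $h_\alpha(1+st)$ such that
\[ \tilde x_\alpha(s)\tilde x_{-\alpha}(t)\in\tilde X_{-\alpha}\,d(s,t)\,\tilde X_\alpha. \]
Put $\eta_\alpha(1+s)=d(s,1)$. If $t$ is a unit, apply Step~3 to an element of $T_\ad(A)$ on which $\alpha$ takes the value~$t$. This gives
\begin{equation}\label{eq:d}
d(s,t)=\eta_\alpha(1+st).
\end{equation}
Given units $a,b$, write $a=1+s$ and $b=1+s'/a$. Moving $\tilde x_{-\alpha}(1)$ to the left in $\tilde x_\alpha(s')\tilde x_\alpha(s)\tilde x_{-\alpha}(1)$, in one step or in two, gives $d(s+s',1)=d(s',1/a)\,d(s,1)$. By \eqref{eq:d}, this says that $\eta_\alpha(ab)=\eta_\alpha(b)\eta_\alpha(a)$. The image of $\eta_\alpha$ is thus a subgroup. It is the intersection of $\pr^{-1}T(A)$ with $\tilde X_{-\alpha}\tilde X_\alpha\tilde x_{-\alpha}(1)\tilde X_\alpha$, so it is constructible and hence closed. As $\pr^{-1}T(A)$ is commutative, the product $\tilde T$ of these images is a closed subgroup, and by fact (c) it maps bijectively onto $T(A)$.

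\smallskip\noindent
\emph{Step 6. Conclusion.}
The map $\pr$ is injective on the constructible set $Y=\tilde U_\emptyset^-\tilde T\tilde U_\emptyset^+$. Let $\alpha\in\Delta_s$ and $I=\{\alpha,\overline\alpha\}$. Then $\tilde U_\emptyset^-=\tilde U_I^-\tilde X_{-\alpha}$, and $\tilde X_\alpha$ normalizes $\tilde U_I^-$. By \eqref{eq:d},
\[ \tilde x_\alpha(s)\,\tilde U_I^-\,\tilde x_{-\alpha}(t)\,\tilde T\,\tilde U_\emptyset^+\subseteq Y \]
whenever $t$ and $1+st$ are units. This is a dense open condition on $\tilde X_\alpha\times\tilde X_{-\alpha}$. Hence the closure of $Y$ is stable under left multiplication by $E'=\langle\tilde X_{\pm\alpha}\mid\alpha\in\Delta_s\rangle$. By Lemma~\ref{le:gen} we have $E=E'C$, so $E=E'$ by Step~1. Thus $Y$ contains a dense open subset of $E$. It therefore meets $cY$ for each $c\in C$, and we conclude that $C=1$.

It remains to see that $\pr$ is separable. The image of its differential is stable under $G(A)$ and contains the Lie algebra of $U^+(A)$. By fact (a) and conjugation with Weyl elements, it contains the Lie algebra of every $x_\alpha(A_\alpha)$. Conjugating that of $x_{-\alpha}(A_\alpha)$ by $x_\alpha(1)$, we see that it also contains that of $h_\alpha(A_\alpha^\times)$. These span the tangent space of the big cell at~$1$. So $\pr$ is bijective and separable, hence an isomorphism.
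\end{proof}

\section{Representations of twisted and mixed groups}\label{se:reps}

Let $A$ be a thickening of $k$. The group $G$ is defined over some layer, and $G(A)$ is the union of the algebraic groups $G(A_\ell)$ for the larger layers~$\ell$. We call a representation of $G(A)$ \emph{algebraic} if it is a morphism on each of them. If $k$ is finite over $k^p$, then $k$ is itself a layer and this is the usual notion.

\begin{theorem}\label{thm:main}
Let $G$ be an isotropic simply connected special group over a base field $k$, and let $\rho\colon G(k)^+\to\GL_N(K)$ be any homomorphism. Then there are a thickening $A$ of $k$ and an algebraic representation $\hat\rho$ of $G(A)$ such that $\rho$ is the composite
\[ G(k)^+\longrightarrow G(A)\overset{\hat\rho}{\longrightarrow}\GL_N(K). \]
Given $A$, the representation $\hat\rho$ is unique, and its image lies in the Zariski closure of the image of~$\rho$.
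\end{theorem}
\begin{proof}
Choose $P$ minimal, and let $A$ be the thickening given by the $\iota$ and $q$ of Proposition~\ref{pr:poly}. Let $\ell$ be any layer over which $G$, $P$, $Z$ and the identifications of $U^\pm$ with modules are defined. Let $v_1,\dots,v_n$ generate $V_\ell=U(\ell)$ over~$k^q$. As $k^q$ is a product of fields, there are $k^q$-linear forms $c_i$ on $V_\ell$ with $v=\sum c_i(v)v_i$ for all~$v$. Apply Proposition~\ref{pr:poly} to $\xi(t)=\sum t_iv_i$. We find that $\rho(v)$ is a polynomial function of the images of the $c_i(v)$ in~$A_0$. So $\rho|_{U(\ell)}$ is induced by a polynomial map on $V_\ell\otimes_{k^q}A_0=U(A_\ell)$, which is a homomorphism by Lemma~\ref{le:dense}. The same holds for~$U^-$.

Proposition~\ref{pr:glue}, over the base field $\ell$, now gives a morphism $G(A_\ell)\to\GL_N(K)$ inducing $\rho$ on $\langle U^\pm(\ell)\rangle$. This subgroup has dense image by Lemma~\ref{le:gen}, so these morphisms are unique and compatible. Their union induces $\rho$ on $\langle U^\pm(k)\rangle$, which is $G(k)^+$ by Proposition~\ref{pr:minimal}. Density also gives the last assertion.
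\end{proof}

\begin{remark}
If $\rho$ is defined on all of $G(k)$, then $\zeta(g)=\hat\rho(g)^{-1}\rho(g)$ commutes with $\rho(G(k)^+)$, and hence with $\hat\rho(G(A))$. So $\rho=\hat\rho\cdot\zeta$, where $\zeta$ is a representation of $G(k)/G(k)^+$ commuting with $\hat\rho$.
\end{remark}

\begin{lemma}\label{le:quot}
In Theorem~\ref{thm:main}, let $\mathfrak a$ be a twisted nil ideal of finite codimension in $A$, such that $\hat\rho$ is trivial on $x_\alpha(\mathfrak a\cap A_\alpha)$ for all short roots~$\alpha$. Then $\hat\rho$ factors through a morphism on $G(A/\mathfrak a)$. In particular, if the closure of the image of $\rho$ has no non-trivial normal unipotent subgroup, then $\rho$ is induced by a rational representation of $\prod_j\ul G_{\phi_j}(K)$ for some independent~$\phi_j$.
\end{lemma}
\begin{proof}
The map $G(A)\to G(A/\mathfrak a)$ is surjective by Lemma~\ref{le:gen}. Its kernel lies in the big cell, so it is generated by elements $x_\alpha(s)$ and $h_\alpha(1+s)$ with $s\in\mathfrak a\cap A_\alpha$. By \eqref{eq:sl2} with $t=1$, all of these are killed by~$\hat\rho$. A linear section of $A\to A/\mathfrak a$ shows that the induced representation is a morphism on each root group. By \eqref{eq:sl2} it is a morphism on the big cell, and hence everywhere.

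For the last claim let $\mathfrak a$ be the nilradical. The elements of the kernel have $p$-power order, so its image is unipotent and normal, hence trivial. Finally $A/\mathfrak a=A_0$, and $k$ maps to it through the $q$-th roots of the original $\phi_j$, which are independent.
\end{proof}

We obtain a tensor product theorem over arbitrary base fields. Call an irreducible rational representation of $\ul G_\phi$ \emph{basic} if its highest weight is $\sum c_\alpha\omega_\alpha$, where $\omega_\alpha$ runs through the fundamental weights of the short simple roots and $0\leq c_\alpha<p$.

\begin{corollary}
The finite-dimensional irreducible representations of $G(k)^+$ over $K$ are the products $\bigotimes_\phi L_\phi$, where $\phi$ runs through the ring homomorphisms $k\to K$, each $L_\phi$ is a basic representation of $\ul G_\phi$, and almost all $L_\phi$ are trivial. The $L_\phi$ are uniquely determined.
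\end{corollary}
\begin{proof}
On $G(k)$, the isogeny $\pi^m\colon\ul G_\phi\to\ul G_{\phi\sigma^m}$ turns $\phi$ into $\phi\sigma^m$. By \cite[Theorems 1.1 and 11.1]{St1}, the irreducible rational representations of $\ul G_\phi$ are, uniquely, the finite products $\bigotimes_{m\geq0}(L_m\circ\pi^m)$ with $L_m$ basic. Now use Lemma~\ref{le:quot} and the density of $G(k)^+$ in $\prod_j\ul G_{\phi_j}(K)$ for independent~$\phi_j$.
\end{proof}

Next we decide when a finite-dimensional algebra suffices.

\begin{theorem}\label{thm:finite}
Let $G$ be as in Theorem~\ref{thm:main}, and assume that there is a ring homomorphism $k\to K$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item For every representation $\rho\colon G(k)^+\to\GL_N(K)$ there is a twisted homomorphism from $k$ to a finite $\tw(K)$-algebra $B$ such that $\rho$ is induced by a morphism of algebraic groups $G(B)\to\GL_N(K)$.
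\item Each component $k_i$ over which the fibre of $\ul G$ has type $\sfB_n$, $n\geq2$, has finite degree over $k_i\cap\sigma(k)$.
\end{enumerate}
In this case $k\to B$ can be chosen with dense image.
\end{theorem}
\begin{proof}
Assume (ii), and take $A$ and $\hat\rho$ from Theorem~\ref{thm:main}. For a short root $\alpha$, let $M_\alpha\subseteq A_\alpha$ be the kernel of $\hat\rho\circ x_\alpha$. It is a module over the subring $D_\alpha$ generated by $\alpha(T(A))$. This ring contains the squares of all units, and hence~$K$. On each finite-dimensional subspace meeting $M_\alpha$ trivially, $\hat\rho\circ x_\alpha$ is an injective morphism. So $M_\alpha$ has codimension at most~$N^2$.

We claim that $A_\alpha$ is a finitely generated $D_\alpha$-module. Note that every element of $A$ is a difference of two units. If the fibre of $\alpha$ has type $\sfC_n$ ($n\geq3$), $\sfF_4$ or $\sfG_2$, then it has a short root $\beta$ with $\langle\alpha,\beta^\vee\rangle=1$. Then $\alpha(h_\beta(c))=c$ and $D_\alpha=A_\alpha$. If it has type $\sfB_n$, then it has a long root $\overline\beta$ with $\langle\alpha,\overline\beta{}^\vee\rangle=1$. Then $\alpha(h_\beta(c))=\sigma(c)$, so $D_\alpha$ contains $\sigma(A_\beta)$, which contains the images in $A_\alpha$ of $A_0=\sigma(A_0)$ and of $\sigma(k)$. As $A_\alpha$ is spanned over $A_0$ by the image of the corresponding component $k_i$, the claim follows from (ii).

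It follows that the ideal $\{s\in A_\alpha\mid A_\alpha s\subseteq M_\alpha\}$ has finite codimension. So $A$ has a nil ideal $\mathfrak b$ of finite codimension with $\mathfrak b\cap A_\alpha\subseteq M_\alpha$ for all short~$\alpha$. The ideal $\mathfrak a=\mathfrak b\cap\sigma^{-1}(\mathfrak b)$ is twisted since $\sigma^2=\fr$, and it has finite codimension since $K$ is perfect. Lemma~\ref{le:quot} gives (i) with $B=A/\mathfrak a$. Some $A_\ell$ maps onto $B$, so $k$ has dense image.

\smallskip

Now assume that (ii) fails for $k_i$, so that $p=2$. Number the components of $k'$ so that $k'_2$ lies over $k_i$, and put $F=\sigma(k'_1)\subseteq k'_2$. Then $[k'_2:F]=\infty$, because $F$ is finite over $k_i\cap\sigma(k)$. Also $k'_2=Fk_i$, because $k'_2$ is separable over $k_i$ and purely inseparable over~$F$.

The fibre over $k'_2$ is $\mathrm{Spin}_{2n+1}$. Its vector representation fixes a vector, and the action on the quotient is $\pi$ followed by the standard representation of $\mathrm{Sp}_{2n}$. In a suitable basis of weight vectors it is
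\[ g\mapsto\begin{pmatrix}1&c(g)\\0&m(g)\end{pmatrix}, \]
where $m(g)\in\GL_{2n}(F)$ for all $g\in G(k')$, since $\pi(g)=\sigma(g)$. Choose a non-zero $F$-linear form $\theta\colon k'_2\to F$ and an embedding of $F$ into~$K$. Applying $\theta$ to the entries of $c$ preserves the identity $c(gh)=c(h)+c(g)m(h)$. This yields a representation $\rho_\theta\colon G(k)^+\to\GL_{2n+1}(K)$.

Let $\alpha$ be a short root of $U$ in this fibre, let $e=e(\alpha)$, and let $c_\alpha$ be the entry of $c$ at the basis vector of weight $-\alpha$. As a function on $U$ it has degree $e$, and it does not vanish on $x_\alpha(1)\in U_{\geq e}(k')$. By Proposition~\ref{pr:graded}(iii), there is $v\in V_e\subseteq U(k)$ with $b:=c_\alpha(v)\neq0$, and one entry of $\rho_\theta(stv)$ equals $\theta(stb)$ for all $s,t\in k_i$. If (i) held, this would be a polynomial function of the images of $s$ and $t$ in $B$, hence a finite sum $\sum f_j(s)f'_j(t)$. The matrices $(\theta(s_\mu s_\nu b))_{\mu,\nu}$ with $s_\mu\in k_i$ would then have bounded rank. But $(s,t)\mapsto\theta(stb)$ is a non-degenerate bilinear form on the infinite-dimensional $F$-space $k'_2$, which is spanned by~$k_i$. This is a contradiction.
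\end{proof}

The representations $\rho_\theta$ are modelled on Tits' description of the mixed groups of type $\sfB_n$ by quadratic forms with a large defect \cite[10.3.2]{Ti}.

\begin{example}
Condition (ii) always holds for ${}^2\sfG_2$, for ${}^2\sfF_4$, and for the mixed groups of type $\sfG_2$ or $\sfF_4$. For ${}^2\sfB_2(k,\sigma)$ it says that $[k:k^2]<\infty$. For $n\geq3$ it says that $[k_2:k_1]<\infty$ for $\sfB_n(k_1,k_2)$, and that $[k_1:k_2^2]<\infty$ for $\sfC_n(k_1,k_2)$. For $\sfB_2(k_1,k_2)$ it requires both.
\end{example}

\section{Recovering the twisted group from its points}\label{se:rigid}

We now turn to adjoint groups, which include the groups of \cite{DMN} themselves. In this section the target is defined over an arbitrary base field of characteristic~$p$.

\begin{theorem}\label{thm:rigid}
Let $G$ and $H$ be adjoint special groups over base fields $k$ and~$\ell$, with $G$ isotropic. Let $G(k)^+\subseteq\Lambda\subseteq G(k)$ be a subgroup, and let $\rho\colon\Lambda\to H(\ell)$ be a homomorphism such that $\rho(G(k)^+)$ is Zariski dense in the fibres of~$\ul H$. Then there is a unique pair consisting of a twisted homomorphism $f\colon k\to\ell$ and an isomorphism $\psi\colon G_f\to H$ of twisted $\ell$-groups such that $\rho(g)=\psi(f(g))$ for all $g\in\Lambda$.
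\end{theorem}
\begin{proof}
Put $\Gamma=G(k)^+$. We first prove the following statement.
\begin{itemize}
\item[$(*)$] A homomorphism with dense image from $\Gamma$ to an adjoint simple $K$-group $H'$ has the form $\psi\circ\phi$ for a unique pair consisting of a ring homomorphism $\phi\colon k\to K$ and an isomorphism $\psi\colon\ul G_\phi\to H'$.
\end{itemize}
Apply Lemma~\ref{le:quot} to the simply connected cover of~$G$. As $H'$ is simple, exactly one factor of the resulting product has non-trivial image. Passing to the adjoint group, we get a factorization $\psi\circ\phi$ in which $\psi$ is an isogeny. If $\psi$ is not an isomorphism, then it is inseparable on the short root groups. By the isogeny theorem it then factors through $\pi\colon\ul G_\phi\to\ul G_{\phi\sigma}$. Since $\pi\circ\phi=\phi\sigma$ on $\Gamma$, we may replace $\phi$ by $\phi\sigma$ and lower the degree of~$\psi$. This proves existence.

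If $(\phi',\psi')$ is a second pair, then $\Gamma$ is not dense in $\ul G_\phi\times\ul G_{\phi'}$, so $\phi$ and $\phi'$ are not independent. Say $\phi'=\phi\sigma^m$ with $m\geq0$. Then $\psi=\psi'\circ\pi^m$ by density, so $m=0$ and $\psi=\psi'$. This proves~$(*)$.

\smallskip

Let $L$ be a component of $\ell$, with algebraic closure $K$ and separable closure~$L_s$. Let $(\phi,\psi)$ be the pair given by $(*)$ for the fibre of $\ul H$ over~$L$. We claim that $\phi(k)\subseteq L$. By uniqueness, $\Aut(K/L)$ fixes $\phi(k)$ pointwise, so it suffices to show that $\phi(k)\subseteq L_s$.

Take a minimal parabolic subgroup, and transport $U=V$ and $\lambda$ from the simply connected cover to~$G$. The group $U'=\psi(\ul U_\phi)$ is the closure of $\rho(U(k))$. The image $S$ of the underlying torus of $\Gm$ under $\psi\circ\lambda$ is the closure of the set of all $\rho(\lambda(t^2))$, by Proposition~\ref{pr:minimal} and Lemma~\ref{le:dense}. As closures of sets of $L$-points, both are defined over~$L$. The torus $S$ splits over $L_s$, so each homogeneous component of $K[U']\cong k[U]\otimes_\phi K$ is spanned by functions defined over~$L_s$. By fact (a), we can choose $e$ and $v\in V_e$ with non-zero image in $V_e\otimes_\phi K$. By Proposition~\ref{pr:graded}(iii), there is a function $c$ of degree $e$, defined over $L_s$, with $c(\rho(v))\neq0$, and
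\[ \phi(s)=c(\rho(sv))/c(\rho(v))\in L_s\qquad\text{for all }s\in k. \]
This proves the claim. Now $\psi$ maps a dense set of $L$-points to $L$-points, so it is defined over~$L$.

\smallskip

Taking the components of $\ell$ together, we get a unique ring homomorphism $f\colon k\to\ell$ and a unique isomorphism $\psi\colon\ul G_f\to\ul H$ which induce $\rho$ on~$\Gamma$. We check that they are twisted. As above, each of $\pi_H\circ\psi$ and $\pi_G$ factors through the other, so $\pi_H\circ\psi=\psi'\circ\pi_G$ for an isomorphism $\psi'\colon\ul G_{f\sigma}\to\ul H^\sigma$. For $g\in\Gamma$ we have
\[ \psi'(f\sigma(g))=\pi_H(\rho(g))=\sigma(\rho(g))=\psi^\sigma(\sigma f(g)). \]
The uniqueness in $(*)$, for the fibres of $\ul H^\sigma$, gives $f\sigma=\sigma f$ and $\psi'=\psi^\sigma$, as required.

Finally, for $g\in\Lambda$ the element $\rho(g)^{-1}\psi(f(g))$ centralizes the dense subgroup $\rho(\Gamma)$. It is therefore trivial.
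\end{proof}

\begin{corollary}\label{co:iso}
Let $G$ and $H$ be isotropic adjoint special groups over base fields $k$ and~$\ell$. Every isomorphism $G(k)\to H(\ell)$ of abstract groups is induced by a unique pair of twisted isomorphisms $f\colon k\to\ell$ and $G_f\to H$. In particular, an infinite Suzuki--Ree group or mixed group is the group of points of an isotropic adjoint special group in only one way.
\end{corollary}
\begin{proof}
The group $H(\ell)$ embeds densely in each fibre of $\ul H$, and these fibres are simple. So its non-trivial normal subgroups are dense, and similarly for $G(k)$. Theorem~\ref{thm:rigid} therefore applies to the isomorphism and to its inverse. By uniqueness, the two resulting twisted homomorphisms are inverse to each other.
\end{proof}

\section{A concluding remark}

\begin{remark}
Nothing was lost by taking $K$ of characteristic~$p$: in any other characteristic, every finite-dimensional representation $\rho$ of $G(k)^+$ is trivial. Indeed, in the notation of section~\ref{se:unip}, the group $\rho(U(k))$ then has finite exponent not divisible by the characteristic, so it is a finite $p$-group by Burnside's theorem. Suppose that it is non-trivial. Then the action of $k^\times$ on its homomorphisms to $(\overline{\F}_p,+)$ has an eigenvector, whose character $\chi$ takes finitely many values. By Lemma~\ref{le:weights} we have $\chi(t)=\phi(t^e)$, and this takes infinitely many values by Lemma~\ref{le:dense}. So $\rho$ is trivial on $U(k)$, and likewise on $U^-(k)$. In particular, the abstract group in Corollary~\ref{co:iso} also determines~$p$.
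\end{remark}

\end{document}
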